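\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}}
\begin{document}

\title{Diffractive Quantisation on a Shadow Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diffractive periodic orbit which lies on a shadow boundary has an infinite
weight, and the usual diffractive zeta function then does not exist. The basic
example is a waveguide with a sharp bend. For every angle of the bend, we
construct a zeta function whose zeros at high energy are exactly the
resonances. We prove that all the resonances in any logarithmic neighbourhood
of the real axis lie along explicit curves, and we quantise them. The singular
orbit produces no resonances. Its repetitions sum to a polylogarithm which only
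renormalises the diffraction constants of the other orbits.
\end{abstract}

\maketitle

Semiclassical zeta functions turn a list of periodic orbits into a quantisation
condition \cite{gutz}. When a billiard has corners, the list must include orbits
which hit a vertex and leave it in a nonclassical direction \cite{kel,vwr}.
Whelan \cite{w} used the multiplicativity of their weights to write the zeta
function as the determinant of a finite Markov graph. He applied it to the
region between two wedges of half-angles $\gamma_1>\gamma_2$, and found good
numerical agreement for $\gamma_2=0$. The construction fails when an orbit
leaves a vertex along a shadow boundary, since Keller's diffraction constant is
then infinite. This happens at $\gamma_1=\gamma_2$, where the wedges form a
broken waveguide, and that case was left open in Ref.~\cite{w}.

Later work has treated shadow boundaries and resonances separately. Orbits on a
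shadow boundary have been included in trace formulas \cite{sps,bps,fhh}. In
particular, Bogomolny, Pavloff and Schmit \cite{bps} found that $n$ successive
traversals carry a factor $n^{-3/2}$, as they do in the theory of the open-ended
guide \cite{wein}. Burq \cite{burq} proved that one orbit between a corner and an
obstacle gives a family of logarithmic strings of resonances. Hillairet and
Wunsch \cite{hw} found the first string for several cone points, and conjectured
that generically all resonances in a logarithmic region form such strings. They
assume Euclidean ends and exclude shadow boundaries. For cylindrical ends,
resonance-free regions are known in star-shaped and other mildly trapping
geometries \cite{cd}. The bound states of the broken guide are well studied
\cite{bound}, but we know of no description of its high energy resonances.

In what follows we give one, with proofs. We first reduce the wave equation,
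without approximation, to integral equations with one term for each orbit. We
then eliminate the singular orbit, which leaves the zeta function
(\ref{zeta}). Its expansion (\ref{exp}) gives the curves (\ref{slopes}) and the
quantisation rule (\ref{string}). The first step uses the global relation of
Fokas \cite{fokas}, reflection arguments of Sommerfeld--Maliuzhinets type
\cite{mal} and Waterman's null-field idea \cite{wat}. It is related to the exact
multiple scattering series of Ref.~\cite{ht}. The second step uses Weinstein's
factorisation \cite{wein}.

Place the outer vertex $O$ at the origin of the $(q_1,q_2)$ plane and the inner
vertex $V$ at $(L,0)$. One lead leaves in the direction $\gamma$, with
$0<\gamma<\pi/2$, and the other is its mirror image in the $q_1$ axis. Put
\[
\xi=q_1\cos\gamma+q_2\sin\gamma,\qquad y=q_1\sin\gamma-q_2\cos\gamma,\qquad
H=L\sin\gamma .
\]
The fundamental domain is $0<y<H$, $q_2>0$, and its walls carry Dirichlet
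conditions. The segment $OV$ carries a Neumann condition for even states
($\epsilon=1$) and a Dirichlet condition for odd states ($\epsilon=-1$). Write
$\kappa=-ik$, $k_n=n\pi/H$ and $\lambda_n^2=k_n^2-k^2$. A resonance is a value of
$k$ other than a threshold $k_n$, together with signs for the $\lambda_n$, for
which $(\nabla^2+k^2)u=0$ has a nonzero solution of locally finite energy with
\be\label{out}
u=\sum_{n\ge1}u_n e^{-\lambda_n\xi}\sin k_ny\qquad(\xi>L\cos\gamma).
\ee
The principal signs are found by starting from $\re\lambda_n>0$ in the upper half
plane and moving vertically down. We fix any $\Lambda>0$ and study the region
\be\label{region}
-\Lambda\ln|k|\le\im k\le0,\qquad \re k\ \text{sufficiently large}.
\ee
The $O(\ln|k|)$ channels with $|k_n-k|\le2\Lambda\ln|k|$ may have either sign,
and the others have the principal sign. We thus include the sheets reached by
winding around nearby thresholds. Estimates as $k\to\infty$ are uniform in these
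signs, and the small parameter is
\[
\delta=|k|^{-1/2}(\ln|k|)^{3/2}.
\]

Unfolding about $O$ puts the images of $V$ on a circle of radius $L$, at angular
intervals $2\gamma$. The orbits from $V$ to itself are chords of this circle. If
$J$ is the largest integer with $J\gamma<\pi/2$, their angles with $VO$ and their
lengths are
\[
\vartheta_j=\pi/2-j\gamma,\qquad \ell_j=2L\sin j\gamma\qquad(1\le j\le J).
\]
Chord 1 crosses the lead at right angles. It is the singular orbit, called $B$ in
Ref.~\cite{w}. There is also the axial orbit $A$, for which we put
$\vartheta_0=0$ and $\ell_0=2L$. We distinguish two cases: i)
$\gamma=\pi/(2J+2)$, when $O$ reflects the axial orbit geometrically; and ii) all
other angles. We abbreviate
\[
\beta=\pi-\gamma,\qquad\omega=\vartheta_1=\pi/2-\gamma,\qquad
\eta=\tfrac14\min(\gamma,\omega).
\]

It is convenient to measure complex angles by
$r(\phi)=\re\phi+\arctan\sinh\im\phi$. This function is odd and Lipschitz, and it
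commutes with real translations. ``Lines'' and ``strips'' will always refer to
$r$. The line $r=\theta$ is $\phi=\theta+is$, where $s$ runs over
\[
\mathcal C=\{\sigma+i\arctan\sinh\sigma:\sigma\in\mathbb R\},\qquad
\cosh s=1+i\sinh\sigma\tanh\sigma .
\]
In the strip $|r|\le\pi/2-\eta$, the real part of $\kappa\cos\phi$ tends to
$+\infty$ like $e^{|\im\phi|}$.

Each channel has an angle $x_n$, defined by
\[
k\cos x_n=k_n,\qquad\kappa\sin x_n=\lambda_n .
\]
For real $k$ and principal signs, $x_n$ lies in $(0,\pi/2)$ or on the positive
imaginary axis, so $0<r(x_n)<\pi/2$. Since $|dx_n/dk|=k_n/|k\lambda_n|$, moving
down through the region (\ref{region}) changes $x_n$ by
$O((\ln|k|/|k|)^{1/2})$, uniformly in $n$. A channel whose sign may be reversed
has $x_n$ of this same small order, and reversal replaces $x_n$ by $-x_n$. Hence
on all our sheets
\be\label{xn}
-\eta/4<r(x_n)<\pi/2+\eta/4 .
\ee

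Now let $u$ be a resonance wave function. Separation of variables at the vertices
gives exponents of at least $\pi/2\beta>1/2$. So $u$ vanishes there, and its
gradient is locally square integrable along the boundary. Green's identity for
$u$ and $e_\phi=\exp\{-\kappa(q_1\cos\phi+q_2\sin\phi)\}$ reads
\be\label{glob}
a(\phi)+E(\phi)b(\phi)+c(\phi)=0,\qquad E(\phi)=e^{-\kappa L\cos\phi}.
\ee
Here $a$ and $b$ are the integrals
$\int_0^\infty e^{-\kappa t\cos(\phi-\gamma)}\partial_{\mathbf n}u\,dt$ along the
walls starting at $O$ and $V$ respectively. The segment $OV$ contributes
\be\label{c}
c(\phi)=(-\kappa\sin\phi)^{(1+\epsilon)/2}\int_0^Lv(t)e^{-\kappa t\cos\phi}dt,
\ee
where $v=u$ for even states and $v=\partial_{\mathbf n}u$ for odd states. The
integrals converge when $\re[\kappa\cos(\phi-\gamma)]$ is large. By
Eq.~(\ref{out}) they continue meromorphically, with at most simple poles at
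$\phi=\gamma\pm(\pi/2+x_n)$ modulo $2\pi$. By Eq.~(\ref{xn}), $a$ and $b$ are
holomorphic in the strip $W:|r-\gamma|\le\pi/2-\eta$, and they tend to zero at
its ends. The symmetries are
\be\label{sym}
a(2\gamma-\phi)=a(\phi),\quad b(2\gamma-\phi)=b(\phi),\quad
c(-\phi)=c(2\pi-\phi)=-\epsilon c(\phi).
\ee
Our unknown will be $Y$, the amplitude leaving $V$ at an angle $\psi$ with $VO$.
Its definition and the result of eliminating $c$ are
\be\label{Ydef}
Y(\psi)=b(\psi)+\epsilon b(-\psi),\qquad
a(\psi)+\epsilon a(-\psi)=-E(\psi)Y(\psi).
\ee
It has parity $\epsilon$, and is holomorphic and bounded for
$|r|\le\omega-\eta$. In the strip $S:|r-\omega|\le\eta$ it has at most simple
poles, at the points $\omega+x_n$.

To obtain closed equations we need a Cauchy kernel. For $\epsilon=1$, let
$\chi=\cosh$ and $C_\alpha(x)=(\pi/2\alpha)\csc(\pi x/2\alpha)$. For
$\epsilon=-1$, let $\chi=\sinh$ and
$C_\alpha(x)=(\pi/2\alpha)\cot(\pi x/2\alpha)$. Then
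$C_\alpha(x+2\alpha)=-\epsilon C_\alpha(x)$. Suppose a function has this
quasiperiodicity, tends to zero at $\pm i\infty$, and is holomorphic apart from
rapidly decreasing jumps (left minus right) across lines. By Liouville's theorem
it equals the sum, over one period, of
$(2\pi i)^{-1}\int(\text{jump})\,C_\alpha(\phi'-\phi)\,d\phi'$, provided this sum
also tends to zero. In both applications below, parity makes the sum
$O(e^{-\pi|\im\phi|/2\alpha})$.

The kernels which result are
\begin{align}
K_{\alpha,\alpha'}(\psi,\vartheta)
&=\frac1{2\pi}\sum_\pm\big[C_\alpha(\alpha-\alpha'\pm(\psi+\vartheta))
+\epsilon C_\alpha(\alpha-\alpha'\pm(\psi-\vartheta))\big]\nonumber\\
&=\int_{-\infty}^{\infty}\chi(p\psi)\chi(p\vartheta)\,
\frac{\chi(\alpha'p)}{\pi\chi(\alpha p)}\,dp .\label{K}
\end{align}
The second form holds for $|\re(\psi\pm\vartheta)|<\alpha-|\alpha'|$ and follows
from $C_\alpha(x)=\int\chi((\alpha-x)p)\,dp/2\chi(\alpha p)$. We write
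\[
K=K_{\beta,\gamma},\qquad K'=K_{\gamma,\gamma'},\qquad
\gamma'=(2J+1)\gamma-\pi .
\]
Up to normalisation, $K$ and $K'$ are the desymmetrised diffraction constants of
$V$ and $O$. The poles of $K$ nearest the origin are at
$\psi\pm\vartheta=\pm2\omega$, which is the shadow boundary, and the next are at
$\pm\pi$. Away from them, $K$ is a sum of two exponentially decreasing functions
of $\psi\pm\vartheta$.

First extend $a$ from $0<r<2\gamma$ with quasiperiod $2\gamma$. By
Eqs.~(\ref{sym}) and (\ref{Ydef}) its jump at $r=0$ is $EY$, so
\be\label{a}
a(\phi)=-\frac1{2\pi}\int_{\mathcal C}C_\gamma(\phi-is)\,e^{-\kappa L\cosh s}\,
Y(is)\,ds\qquad(0<r<2\gamma).
\ee
The combination $X(s)=-a(2\vartheta_J+is)-\epsilon a(2\vartheta_J-is)$ is
therefore, in our two cases,
\begin{align}
\text{i)}\quad X(s)&=\epsilon\, e^{-\kappa L\cosh s}\,Y(is),\nonumber\\
\text{ii)}\quad X(s)&=\tfrac12\int_{\mathcal C}K'(is,-is')\,
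e^{-\kappa L\cosh s'}\,Y(is')\,ds'.\label{X}
\end{align}
Case i) comes directly from Eq.~(\ref{Ydef}), because then $\vartheta_J=\gamma$.
In case ii) we have $|\gamma'|<\gamma$.

Next define
\be\label{Fj}
F_j(\phi)=-\big[c(\phi)+(-\epsilon)^ja(\phi-2j\gamma)\big]/E(\phi)
\qquad(0\le j\le J),
\ee
so that $F_0=b$. Let $F=F_j$ for $\theta_j<r<\theta_{j+1}$, where
$\theta_0=\gamma$, $\theta_1=\pi-\omega-\eta$, $\theta_j=\pi-\vartheta_j$ for
$2\le j\le J$, and $\theta_{J+1}=\pi$. Extend it by $F(2\gamma-\phi)=F(\phi)$ and
$F(2\pi-\phi)=-\epsilon F(\phi)$, which gives it quasiperiod $2\beta$. In each
piece with $j\ge1$, the point $\phi-2j\gamma$ lies in $W$, while $1/E$ and $c/E$
tend to zero (for even states, integrate Eq.~(\ref{c}) by parts). Thus $F$ tends
to zero.

Eqs.~(\ref{sym}) and (\ref{Ydef}) give
\[
F_{j-1}(\phi)-F_j(\phi)=-(-\epsilon)^j\,Y(\phi-2j\gamma)\,
E(\phi-2j\gamma)/E(\phi).
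\]
At $\phi=\pi-\vartheta_j+is$ this jump is $\rho_j(s)$, and at $\phi=\pi+is$ the
jump is $F_J(\phi)+\epsilon F_J(2\pi-\phi)=2\rho_0(s)$, where
\be\label{rho}
\rho_j(s)=-(-\epsilon)^je^{-\kappa\ell_j\cosh s}\,Y(\vartheta_j+is),\qquad
\rho_0(s)=\tfrac12(-\epsilon)^Je^{-\kappa L\cosh s}X(s).
\ee
Including the mirror images of these lines, we have
\be\label{F}
F(\phi)=\frac1{2\pi}\sum_{j=0}^J\int\rho_j(s)\big[C_\beta(\pi-\vartheta_j+is-\phi)
+\epsilon C_\beta(\pi+\vartheta_j-is-\phi)\big]ds .
\ee
The contour is $\mathcal C+i\eta$ for $j=1$ and $\mathcal C$ otherwise. We
substitute this in the definition of $Y$ and use
$C_\beta(\pi+x)=\epsilon C_\beta(2\omega-x)$ to find
\be\label{Y}
Y(\psi)=\epsilon\sum_{j=0}^J\int K(\psi,\vartheta_j-is)\,\rho_j(s)\,ds
\qquad(|r|<\omega-\eta).
\ee

Eqs.~(\ref{X}), (\ref{rho}) and (\ref{Y}) are exact. Put
$w(x)=e^{-2\kappa H\cos x}$. When $\psi=\omega+x$ crosses the line
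$r=\omega-\eta$, it passes through the pole of $K$ in the term $j=1$. By
Plemelj's formula the right side of Eq.~(\ref{Y}) then equals $(1-w)Y$. This side
is bounded in $S$, so $Y$ is bounded at the ends of $S$. We call a solution of
these equations \emph{admissible} if it is holomorphic and bounded for
$|r|\le\omega-\eta$, and continues to $S$, bounded at the ends, with at most
simple poles at the points $\omega+x_n$. Every resonance gives an admissible
solution. It is nonzero, since $Y=0$ would give $b=0$, and $u$ would have
vanishing Cauchy data on a wall.

Conversely, let $Y\ne0$ be admissible. Define $a$ by Eq.~(\ref{a}). Continue it
to $W$ by using the second of Eqs.~(\ref{Ydef}) and its evenness about $\gamma$
alternately; this needs $Y$ only for $|r|\le\omega-\eta$. Define $F$ by
Eq.~(\ref{F}) and put $b=F$ in $W$. Eq.~(\ref{Y}) then gives the first of
Eqs.~(\ref{Ydef}).

Now read Eq.~(\ref{Fj}) as the definition of $c$ for $0\le r\le\pi$, using $j=0$
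for $0\le r\le\theta_1$. The jump calculations, read backwards, show that the
pieces join and that $c$ obeys Eq.~(\ref{sym}) on the two edges. So $c$ extends
to an entire function with these symmetries, and
\[
|c(\phi)|\le\text{const}\cdot e^{-\pi|\im\phi|/2\beta}\,(1+|E(\phi)|).
\]
Because $\pi/2\beta>1/2$, the Paley--Wiener theorem in the variable
$\kappa\cos\phi$ gives the form (\ref{c}), with $v\in L^2(0,L)$, and with
$v\in H_0^1(0,L)$ for even states. Eq.~(\ref{glob}) holds in $W$ and implies
\be\label{null}
c(2\gamma-\phi)-c(\phi)=\big[E(\phi)-E(2\gamma-\phi)\big]\,b(\phi).
\ee
In particular $v\ne0$.

At $\phi=x_n-\omega$ we have $e_\phi-e_{2\gamma-\phi}=2if_n$, where
$f_n=e^{-\lambda_n\xi}\sin k_ny$. Since $f_n$ vanishes at $V$, so does the
bracket in Eq.~(\ref{null}). Moreover $b$ is regular at this point. Indeed, by
Eq.~(\ref{xn}), either the point is in $W$ or its negative $\omega-x_n$ is in
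$S$, where it is not a pole of $Y$. Hence, for all $n$, $v$ is orthogonal on $OV$
to $f_n$ (odd states) or to $\partial_{\mathbf n}f_n$ (even states).

The Green function of the whole strip $0<y<H$ is
\[
\sum_n(H\lambda_n)^{-1}e^{-\lambda_n|\xi-\xi'|}\sin k_ny\,\sin k_ny' .
\]
Use it to form the single layer potential (odd states) or double layer potential
(even states) with density $v$ on $OV$. The signs of finitely many $\lambda_n$
affect only smooth terms, so this potential has locally finite energy on each
side and obeys the usual jump relations. By the orthogonality it vanishes for
$\xi<0$, and so by analyticity for all $q_2<0$. For $q_2>0$ it therefore obeys
the required condition on $OV$, is nonzero, and has the form (\ref{out}). Thus
\emph{$k$ is a resonance if and only if there is a nonzero admissible solution}.

We now eliminate the singular orbit. Let $\Gamma$ be the steepest descent curve
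$x=is$, $2\kappa H(\cosh s-1)=t^2$, with $t$ real and increasing. It lies within
$o(1)$ of the line $r=0$. On it $w=ze^{-t^2}$, where $z=e^{2ikH}$. The zeros of
$1-w$ with $|r|\le\eta$ are simple and are among the points $\pm x_n$. They meet
$\Gamma$ only when $\re k$ is a threshold, so otherwise the principal $x_n$ lie
to its right. If $I$ is the set of reversed channels, define
\be\label{q}
1+q(x)=\exp\left\{-\frac1{2\pi i}\int_\Gamma\frac{\ln(1-w(x'))}{x'-x}\,dx'\right\}
\prod_{n\in I}\frac{x+x_n}{x-x_n}.
\ee
Put $Q=1+q$ to the left of $\Gamma$ and $Q=(1+q)/(1-w)$ to the right. By
Plemelj's formula these join to form a meromorphic function for $|r|\le\eta$. It
has no zeros, has simple poles exactly at those $x_n$ which lie in this strip,
and tends to 1 at the ends.

By Liouville's theorem, $Q$ is fixed by these properties together with the
following: outside the strip, $Q$ extends to the left and $(1-w)Q$ to the right,
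without zeros or poles and with limit 1. So we may hold $\Gamma$ fixed locally in
$k$, indenting it symmetrically if $\re k$ is a threshold. It follows that $Q$ is
holomorphic in $k$ on every sheet.

The essential point is that $q$ is small, although $w$ need not be. We have
$1\le|z|\le|k|^{2H\Lambda}$ and $|dx'|=O(|k|^{-1/2})\,dt$ on $\Gamma$. The
function $\ln(1-ze^{-t^2})$ has bounded imaginary part. Its real part is
$O(\ln|k|)$ on an interval of length $O((\ln|k|)^{1/2})$, apart from uniformly
integrable logarithmic singularities, and it has Gaussian decay outside this
interval. Hence $\int_\Gamma|\ln(1-w)||dx'|=O(\delta)$. Also
$\sum_I|x_n|=O(\delta)$. Therefore
\be\label{small}
q(x)=O(\delta)\qquad(\eta/2\le|r(x)|\le\eta),
\ee
and by continuity this remains true when $\re k$ is a threshold.

The condition of admissibility in $S$ now says that $Y(\omega+x)=Q(x)h(x)$, with
$h$ holomorphic and bounded for $|r(x)|\le\eta$. In the term $j=1$ of
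Eq.~(\ref{Y}), which is an integral over $r(x)=-\eta$, write
$wY=Qh-(1-w)Qh$. The second part is holomorphic, so its integral can be moved to
$r(x)=\eta$. We may also subtract the integral of $hK$ around the strip, which
vanishes. The term becomes
\be\label{B}
-i\oint q(x)\,h(x)\,K(\psi,\omega-x)\,dx ,
\ee
taken clockwise around $|r(x)|\le\eta$. Call this $\mathcal B'h$ when
$|r(\psi)|<\omega-\eta$, and $\mathcal Bh$ when $\psi$ is inside $S$. (We
identify $S$ with the strip in $x$.)

Let $Y_0$ be the sum of the terms $j\ne1$, which is holomorphic and bounded for
$|r|\le\omega+\eta$. Eq.~(\ref{Y}) is $Y=Y_0+\mathcal B'h$. Near its pole,
$-iK(\omega+x_0,\omega-x)$ behaves as $1/[2\pi i(x-x_0)]$. So $\mathcal B'h$
continues across the left edge of $S$ as $\mathcal Bh+qh$. As $Y=(1+q)h$ there,
we obtain
\be\label{h}
h=Y_0+\mathcal Bh .
\ee
On bounded holomorphic functions, with the supremum norm, $\mathcal B$ has norm
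$O(\delta)$. For $|r(\psi)-\omega|\le3\eta/4$ this follows from
Eq.~(\ref{small}) and the exponential decay of $K$. For the remaining $\psi$,
move the contour in to $|r(x)|=\eta/2$, which adds only the residue $-qh$. Thus
Eq.~(\ref{h}) has a unique solution, given by a Neumann series.

It follows that we may drop the term $j=1$ from Eq.~(\ref{Y}) if we replace $K$
by
\be\label{Kt}
\widetilde K(\cdot,\vartheta)=K(\cdot,\vartheta)
+\mathcal B'(1-\mathcal B)^{-1}K(\cdot,\vartheta).
\ee
The steps are reversible: a solution of the reduced equations defines $Y_0$, then
$h$, and then an admissible $Y=Y_0+\mathcal B'h$. The new kernel has parity
$\epsilon$ in each variable. For $|r(\psi)|,|r(\vartheta)|\le\omega-2\eta$, a
range which contains all the remaining orbits, it is holomorphic and equals
$K+O(\delta)$.

The reduced equations form a system $(1-\mathcal T)f=0$ on $\mathcal C$. Its
unknowns are the functions $Y(\vartheta_j+is)$ for $j=0,2,\dots,J$, and in case
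ii) also $X(s)$. The kernels are bounded and the weights are integrable, so
Fredholm's classical theory applies. Therefore \emph{in the region
(\ref{region}), the resonances of parity $\epsilon$ are exactly the zeros of the
holomorphic function}
\be\label{zeta}
\zeta_\epsilon^{-1}(k)=\det(1-\mathcal T).
\ee

To evaluate this determinant, we attach to each remaining orbit a ladder of
levels $\alpha=(j,m)$. For $2\le j\le J$, $m$ is any nonnegative integer. For
$j=0$ it is restricted by $(-1)^m=\epsilon$. With
$N_m(\ell)=\sqrt{2\pi}\,m!\,(\kappa\ell)^{-m-1/2}e^{-\kappa\ell}$, the weights of
the levels are
\begin{gather}
\tau_{j,m}=(-\epsilon)^{j+1}N_m(\ell_j)\qquad(j\ge2),\nonumber\\
\text{i)}\ \ \tau_{0,m}=\tfrac12(-\epsilon)^JN_m(2L),\qquad
\text{ii)}\ \ \tau_{0,m}=\tfrac14\epsilon(-\epsilon)^J\,
\frac{G'_m}{G'_{m-2}}\,N_m(L)^2 .\label{tau}
\end{gather}
Here $G'_m$ is the determinant of the Taylor coefficients of $K'$ at $(0,0)$
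whose two orders are at most $m$ and have the parity of $m$. We put
$G'_{-1}=G'_{-2}=1$. For a finite set $P$ of levels, let $G(\emptyset)=1$ and
\[
G(P)=\det\left[\frac{\partial_\psi^m\partial_\vartheta^{m'}
K(\vartheta_j,\vartheta_{j'})}{m!\,m'!}\right]_{(j,m),(j',m')\in P}.
\]

By Eq.~(\ref{K}), $G(P)$ is the Gram determinant of the functions
$\partial_\vartheta^m\chi(p\vartheta)/m!$, taken at $\vartheta=\vartheta_j$, for
a positive measure. They are square integrable because $\vartheta_j<\omega$, and
they are linearly independent. So $G(P)>0$. The measure for $K'$ has constant
sign, so in the same way $G'_m\ne0$. The one exception is $\epsilon=-1$ with
$\gamma=\pi/(2J+1)$. Then $K'=0$, and we omit the axial ladder.

Consider the term of the Fredholm series with a fixed number $n_j$ of points on
each orbit. In case ii) it vanishes unless $X$ and $Y(is)$ have the same number
$n_0$ of points. Its determinant is then $(-1)^{n_0}$ times the product of a
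determinant of $K'$ and one of $\widetilde K$. Let $P$ consist of the lowest
$n_j$ levels of each ladder.

The rows of a chord involve the arguments $\vartheta_j+is_a$, and its columns
involve $\vartheta_j-is_a$. Taking divided differences therefore extracts the
factor $\prod_{a<b}(s_a-s_b)^2$. For each set of axial points, parity gives
instead $\prod_as_a^{1-\epsilon}\prod_{a<b}(s_a^2-s_b^2)^2$. What remains is
holomorphic near $s=0$, where it equals $G(P)+O(\delta)$, multiplied in case ii)
by the appropriate $G'_m$. We now apply Laplace's method on $\mathcal C$. The
Gaussian integral of each extracted factor, divided by $n_j!$, is a product of
squared norms of monic Hermite polynomials. Together with $e^{-\kappa\ell}$,
these norms are the $N_m(\ell)$ for the levels in $P$. The term is thus
$(-1)^{|P|}G(P)\prod_P\tau_\alpha\,(1+O(\delta))$.

To bound the tail of the series, divide the points of each unknown into groups of
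$N$, with fewer than $N$ left over. Replace the rows of each group by their
divided differences. The entries stay bounded by a constant $c_N$, since the
kernels are holomorphic and bounded in strips. Hadamard's inequality then bounds
an $n\times n$ determinant by $n^{n/2}c_N^n$ times one Vandermonde factor for
each group. The integral over a group is $O(|k|^{2L\Lambda N-N(N+1)/4})$, which
is $O(|k|^{-N})$ if we fix $N$ large enough. The terms of order $n$ therefore sum
to at most $|k|^{c}\,n^{n/2}(c/|k|)^n/n!$ for some constant $c$. Hence, for a
sufficiently large $n_*$ independent of $k$,
\be\label{exp}
\zeta_\epsilon^{-1}(k)=\sum_{|P|\le n_*}(-1)^{|P|}G(P)
\Big(\prod_{\alpha\in P}\tau_\alpha\Big)\big(1+O(\delta)\big)+O(|k|^{-1}),
\ee
where $P$ runs over sets which fill each ladder from the bottom. The finite
determinant of Ref.~\cite{w} corresponds to keeping only $m=0$. Note that chord 1
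does not appear.

Each weight $\tau_{j,m}$ is a nonzero constant times
$k^{-\nu_{j,m}\ell_j}e^{ik\ell_j}$, with the slopes
\be\label{slopes}
\nu_{j,m}=\frac{2m+1}{4L\sin j\gamma}\quad(2\le j\le J),\qquad
\text{i)}\ \ \nu_{0,m}=\frac{2m+1}{4L},\qquad
\text{ii)}\ \ \nu_{0,m}=\frac{2m+1}{2L}.
\ee
The zeros are found by comparing dominant terms, as in Newton polygon arguments
\cite{dmw}. Suppose that $|\im k+\nu_\alpha\ln|k||$ exceeds a large constant for
every $\alpha$. Then each $|\tau_\alpha|$ is either large or small. The term in
which $P$ consists of the large ones is bounded away from zero and dominates
Eq.~(\ref{exp}), so there is no zero.

Suppose instead that $k'=k+i\nu\ln k$ has bounded imaginary part, where
$\nu<\Lambda$ is one of the slopes. Let $P_\nu$ be the set of levels of smaller
slope. Dividing Eq.~(\ref{exp}) by the leading part of the term $P_\nu$ leaves
\be\label{local}
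\sum_R(-1)^{|R|}\frac{G(P_\nu\cup R)}{G(P_\nu)}\prod_{\alpha\in R}\tau_\alpha
+O(|k|^{-c}),
\ee
for some $c>0$, where $R$ runs over sets of levels of slope $\nu$. The sum is an
exponential polynomial in $k'$ whose lowest and highest frequencies have nonzero
coefficients, so it has a zero. Arbitrarily large real translations of $k'$
return all its phases arbitrarily close to their initial values. By Hurwitz's
theorem, $\zeta_\epsilon^{-1}$ then has infinitely many zeros. If only one level
$\alpha=(j,m)$ has slope $\nu$, the sum is $1-t_\alpha$, where
\be\label{t}
t_\alpha=\frac{G(P_\nu\cup\{\alpha\})}{G(P_\nu)}\,\tau_\alpha
\equiv T_\alpha\,k^{-\nu\ell_j}e^{ik\ell_j}
\ee
defines a constant $T_\alpha\ne0$. Rouch\'e's theorem now gives exactly one
simple zero near each solution of $t_\alpha=1$.

We have proved the following. \emph{For every $0<\gamma<\pi/2$, each parity and
every $\Lambda$, all resonances in the region (\ref{region}) lie within a bounded
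distance of the curves $\im k=-\nu_\alpha\ln|k|$ with the slopes (\ref{slopes}).
Each curve with $\nu_\alpha<\Lambda$ carries infinitely many of them. If its
slope belongs to a single level $\alpha=(j,m)$, it carries one for each large
integer $n$ and each allowed choice of signs, namely}
\be\label{string}
k=\frac{2\pi n}{\ell_j}-i\nu_\alpha\ln\frac{2\pi n}{\ell_j}
+\frac{i}{\ell_j}\ln T_\alpha+O(n^{-c}),
\ee
\emph{and no others.} The slopes are all distinct when $\gamma\ge\pi/4$, since
there is then only one ladder. They are also distinct for all but countably many
smaller angles, since each coincidence is a nontrivial analytic equation in
$\gamma$.

In particular, we know the optimal logarithmic resonance-free region. Its slope
is $1/4L$ in case i). In case ii) it is $1/2L$ for $\gamma>\pi/4$ and
$1/(4L\sin J\gamma)$ for $\gamma<\pi/4$. Compare this with the theory of
Ref.~\cite{w} for $\pi/4<\gamma_1<\pi/2$ and $\gamma_2<\gamma_1$. There orbit $B$
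gives the leading string, with the smaller slope $1/4H$. In the waveguide that
string is absent, even though the weight formally assigned to it is infinite.

The odd states are also settled. For $\gamma>\pi/4$, the even slopes are
$1/2L,\,5/2L,\dots$ and the odd slopes are $3/2L,\,7/2L,\dots$. For the L-shaped
guide, $\gamma=\pi/4$, they are half of these. So at these angles odd resonances
exist at high energy but lie further from the real axis, in line with the
expectation of Ref.~\cite{w}. The exception is $\gamma=\pi/3$, where there are
no odd resonances at all in the region (\ref{region}).

The singular orbit does leave a trace. On the principal sheet, expand the Cauchy
kernel in Eq.~(\ref{q}) about $x'=0$. The linear term drops out by parity, and
$-\int\ln(1-ze^{-t^2})\,dt=\sqrt\pi\,\Li_{3/2}(z)$. On the edges of the strip this
gives
\[
q(x)=-\frac{\mathcal L}{2\pi x}+O(\delta^2),\qquad
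\mathcal L=e^{i\pi/4}\sqrt{\frac{\pi}{kH}}\;\Li_{3/2}(e^{2ikH}),
\]
where $\Li_{3/2}(z)=\sum z^n/n^{3/2}$ is continued to the plane cut along
$[1,\infty)$. Taking the residue in Eq.~(\ref{B}), we find from Eq.~(\ref{Kt})
that
\be\label{dress}
\widetilde K(\psi,\vartheta)=K(\psi,\vartheta)
+\mathcal L\,K(\psi,\omega)K(\omega,\vartheta)+O(\delta^2).
\ee
The coefficients $n^{-3/2}$ agree with those of Refs.~\cite{bps,wein}. Below the
real axis, $e^{2ikH}$ grows as a power of $k$ while $\Li_{3/2}(e^{2ikH})$ grows
only as $(\ln|k|)^{3/2}$. This explains why the orbit cannot sustain a resonance.

For $\gamma\ge\pi/4$, consider the leading even string. The Laplace corrections
are $O(1/k)$ by parity, and the higher levels contribute $O(k^{-2})$. Hence its
resonances satisfy
\be\label{lead}
1=\tau_{0,0}\big[K(0,0)+\mathcal L\,K(0,\omega)^2+O(\delta^2)\big].
\ee
In the notation of Ref.~\cite{w}, $2\pi K(0,0)=d_{AA}$ and
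$2\pi K(0,\omega)=d_{AB}$. Eq.~(\ref{lead}) thus repairs the even zeta function
of that paper by a simple rule: delete $t_1$ and $t_{\bar2}$, and replace
$e^{2ikH}$ by $\Li_{3/2}(e^{2ikH})$ in $t_3t_4$. For the L-shaped guide,
$K(0,0)=8/(3\sqrt3\,\pi)$ and $K(0,\omega)=2/\pi$, so
\be
1=-\frac{4\,e^{i(2kL+\pi/4)}}{3\sqrt{3\pi kL}}
\left[1+\frac{3\sqrt3\,e^{i\pi/4}}{2\sqrt{\pi kH}}\,\Li_{3/2}(e^{2ikH})
+O\!\left(\frac{\ln^3|k|}{|k|}\right)\right].
\ee

Finally, we note two limits of the analysis. The angle $\gamma$ is fixed as
$k\to\infty$, and the estimates are not uniform in it. Also, we have not treated
the crossover in which $\gamma_1-\gamma_2$ is positive and of order
$(kH)^{-1/2}$, where we expect the string of orbit $B$ to merge with the cuts
below the thresholds.

\begin{thebibliography}{99}
\bibitem{gutz} M. C. Gutzwiller, \emph{Chaos in Classical and Quantum Mechanics}
(Springer, New York, 1990).
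\bibitem{kel} J. B. Keller, J. Opt. Soc. Am. \textbf{52}, 116 (1962).
\bibitem{vwr} G. Vattay, A. Wirzba and P. E. Rosenqvist, Phys. Rev. Lett.
\textbf{73}, 2304 (1994); N. Pavloff and C. Schmit, Phys. Rev. Lett. \textbf{75},
61 (1995).
\bibitem{w} N. D. Whelan, \emph{Semiclassical Quantisation Using Diffractive
Orbits}, Phys. Rev. Lett. \textbf{76}, 2605 (1996).
\bibitem{sps} M. Sieber, N. Pavloff and C. Schmit, Phys. Rev. E \textbf{55}, 2279
(1997).
\bibitem{bps} E. Bogomolny, N. Pavloff and C. Schmit, Phys. Rev. E \textbf{61},
3689 (2000); see Eq.~(19) of arXiv:chao-dyn/9910037.
\bibitem{fhh} G. A. Ford, A. Hassell and L. Hillairet, arXiv:1505.01043.
\bibitem{wein} L. A. Weinstein, \emph{The Theory of Diffraction and the
Factorization Method} (Golem, Boulder, 1969); J. Boersma, Proc. IEEE \textbf{62},
1475 (1974).
\bibitem{burq} N. Burq, \emph{P\^oles de diffusion engendr\'es par un coin},
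Ast\'erisque \textbf{242} (1997).
\bibitem{hw} L. Hillairet and J. Wunsch, Ann. Inst. Fourier \textbf{70}, 1715
(2020). For the resonance-free region see also D. Baskin and J. Wunsch,
arXiv:1209.4883, and J. Galkowski, arXiv:1511.05894.
\bibitem{cd} T. J. Christiansen and K. Datchev, arXiv:1705.08969 and
arXiv:1910.01038.
\bibitem{bound} Y. Avishai, D. Bessis, B. G. Giraud and G. Mantica, Phys. Rev. B
\textbf{44}, 8028 (1991); M. Dauge, Y. Lafranche and N. Raymond, arXiv:1112.4263.
\bibitem{fokas} A. S. Fokas, Proc. R. Soc. Lond. A \textbf{453}, 1411 (1997).
\bibitem{mal} G. D. Maliuzhinets, Sov. Phys. Dokl. \textbf{3}, 752 (1958).
\bibitem{wat} P. C. Waterman, J. Acoust. Soc. Am. \textbf{45}, 1417 (1969).
\bibitem{ht} J. H. Hannay and A. Thain, arXiv:physics/0303093.
\bibitem{dmw} K. Datchev, J. L. Marzuola and J. Wunsch, \emph{Newton polygons and
resonances of multiple delta-potentials}, Trans. Amer. Math. Soc. \textbf{377}
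(2024).
\end{thebibliography}

\end{document}
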